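# Reading forwards or backwards: a short proof of the limit laws for random Toeplitz and Hankel band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short, elementary proof of all four limit theorems of Liu and Wang for random Toeplitz and Hankel band matrices. We split the random trace into two sums. The first converges by the ordinary strong law of large numbers. The second is negligible by a one-paragraph count, in which a string of indices is read either forwards or backwards. The proof needs no expected traces, centred fourth moments or concentration inequalities. It also gives almost sure convergence however slowly the bandwidth tends to infinity.

## 1. The theorem

Let $(a_j)_{j\in\mathbb Z}$ be random variables with
$$
\mathbb E a_j=0,\qquad \mathbb E|a_j|^2=1,\qquad \sup_j\mathbb E|a_j|^p<\infty\quad\text{for every }p\ge1 .
$$
For $1\le n<N$, let $T=(a_{i-l}\mathbf 1_{|i-l|\le n})_{i,l=1}^N$. Let $P$ be the reversal matrix, $Pe_i=e_{N+1-i}$. We treat two models together.

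* **(T) Toeplitz.** Here $a_{-j}=\overline{a_j}$, the variables $a_0,a_1,\dots$ are independent, and $A=T$. This covers both the real symmetric and the complex Hermitian case.
* **(H) Hankel.** Here all the $a_j$ are real and independent, and $A=PT$.

Write $\mu_X$ for the empirical eigenvalue distribution of a Hermitian matrix $X$.

For $d\in\mathbb R^k$, put $s_l=d_1+\dots+d_l$ and $s_0=0$. The *range* of the walk with steps $d$ is
$$
\rho(d)=\max_{0\le l\le k}s_l-\min_{0\le l\le k}s_l .
$$

Given a partition $\pi$ of $\{1,\dots,2m\}$ into pairs, number the pairs $1,\dots,m$ in the order of their smaller elements. Let $\pi(q)$ be the number of the pair containing $q$.

* In (T), let $\Pi_m$ be the set of all such pairings. Put $\epsilon_\pi(q)=1$ if $q$ is the smaller element of its pair, and $\epsilon_\pi(q)=-1$ otherwise.
* In (H), let $\Pi_m$ be the set of pairings that match odd numbers with even numbers. Put $\epsilon_\pi(q)=(-1)^{q-1}$.

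For $x\in\mathbb R^m$, let $\rho_\pi(x)$ be the range of the walk with steps $\epsilon_\pi(q)x_{\pi(q)}$, $q=1,\dots,2m$.

**Theorem.** *In either model, let $n=b_N\to\infty$ with $b_N/N\to b\in[0,1]$, and put $X_N=A/\sqrt{(2-b)b_N}$. Almost surely, $\mu_{X_N}$ converges weakly, and in every moment, to a symmetric probability measure $\gamma(b)$. This measure is determined by its moments, and its even moments are*
$$
M_{2m}=\frac1{(2-b)^m}\sum_{\pi\in\Pi_m}\int_{[-1,1]^m}\bigl(1-b\,\rho_\pi(x)\bigr)_+\,dx. \tag{1}
$$
*The measure $\gamma(0)$ is standard Gaussian in (T) and has density $|x|e^{-x^2}$ in (H). The exceptional null set can be chosen independently of $b$ and of the sequence $(b_N)$.*

This contains Theorems 2.2, 2.3, 3.1 and 3.2 of Liu and Wang [LW]. Their moment formulas are exactly (1), because
$$
\int_0^1\prod_{l=1}^{k}\mathbf 1_{[0,1]}(x_0+bs_l)\,dx_0=\bigl(1-b\,\rho(d)\bigr)_+ .
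$$
Their normalisation is ours when $b=0$. When $b>0$ it is $\sqrt{(2-b)bN}$, whose ratio to ours tends to $1$. Almost sure weak convergence implies weak convergence in probability and in expectation.

## 2. Earlier work and what is new

The limit laws for full matrices are due to Bryc, Dembo and Jiang [BDJ] and, for Toeplitz matrices, independently to Hammond and Miller [HM]. Bose and Sen [BS] unified and shortened the method. Band matrices were treated independently by Liu and Wang [LW], Basak and Bose [BB] and, in the Toeplitz case, Kargin [K]. The last two papers consider real entries under weaker moment assumptions.

When $b=0$, almost sure convergence is stated in [LW] for $b_N\ge CN^{1/2+\epsilon_0}$. The best condition I have found in the literature is $\sum_N b_N^{-2}<\infty$; see the introduction of [LSW].

The simplest complete proofs I know have two stages.

1. Compute the limit of the expected trace, discarding several kinds of terms in turn.
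2. Bound the fourth moment of the centred trace, by classifying the ways in which four index sequences can overlap. In [LW] this is a three-case analysis, and the Hankel version is left to the reader.

The recent proof of Bose and Vishwakarma [BV] for full matrices handles the first stage through circulant-type matrices, and still appeals to the fourth-moment argument for the second. The second stage can also be approached through truncation and Talagrand's concentration inequality, in the manner of [GZ]. That imports a much deeper theorem and leaves the first stage in place.

**What is new.**

* **The trace is never centred.** Its main part is a sum of products of the numbers $|a_j|^2$, so the scalar strong law gives its almost sure limit directly.
* **One count controls the remainder.** Part (b) of the Lemma below replaces both the discarding arguments of the first stage and the overlap analysis of the second. It has no cases, and it is the same for any number of index sequences and for all the models.
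* **The growth condition on $b_N$ disappears.** Slow and proportional growth are proved together. In (T) with $b=0$, the result is a matrix counterpart of the almost sure central limit theorem of Salem and Zygmund [SZ].

Writing $T$ as a combination of shifts is taken from [LW]. The principle that a linear relation among indices costs a degree of freedom goes back to [BDJ, HM]. No result of these papers is used.

Apart from basic measure theory, the proof uses two textbook facts.

* **Strong law.** If $Y_1,Y_2,\dots$ are independent with bounded variances, or i.i.d. and integrable, then $r^{-1}\sum_{j\le r}(Y_j-\mathbb EY_j)\to0$ almost surely.
* **Method of moments.** Suppose that for each $k$ the $k$-th moments of probability measures $\mu_N$ on $\mathbb R$ converge to a finite $M_k$, and that $\sum_m M_{2m}^{-1/(2m)}=\infty$. Then exactly one probability measure has moments $(M_k)$, and $\mu_N$ converges weakly to it.

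## 3. Proof of the theorem

Fix $k\ge1$. Implied constants never depend on $n$ or $N$.

### Step 1. The trace as a sum over words

A *word* is a sequence $\mathbf j\in\{-n,\dots,n\}^k$. Put $a_{\mathbf j}=a_{j_1}\cdots a_{j_k}$. Give each position $q$ a *letter* $\ell_q$, a *sign* $\sigma_q$ and a *step* $d_q=\sigma_q\ell_q$, as follows.

* In (T), $\ell_q=|j_q|$, and $\sigma_q$ is $+1$ if $j_q\ge0$ and $-1$ otherwise.
* In (H), $\ell_q=j_q$ and $\sigma_q=(-1)^{q-1}$.

In both models the steps determine the word. The factor $a_{j_q}$ is $a_{\ell_q}$ or its conjugate, and the variables indexed by distinct letters are independent.

The *charge* $c(\ell)$ of a letter in a word is the sum of the signs at the positions where it occurs. The word is *closed* if its steps sum to zero, that is, if
$$
\sum_{\ell}c(\ell)\,\ell=0, \tag{2}
$$
where the sum is over its distinct letters. It is *balanced* if all its charges vanish. A balanced word is closed and has even length.

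Let $S_je_i=e_{i+j}$ if $1\le i+j\le N$, and $S_je_i=0$ otherwise. Then $T=\sum_{|j|\le n}a_jS_j$ and $S_jP=PS_{-j}$. Hence
$$
A^k=\sum_{\mathbf j}a_{\mathbf j}\,S_{d_k}\cdots S_{d_1}\quad\text{in (T)},\qquad
A^k=\sum_{\mathbf j}a_{\mathbf j}\,P^kS_{d_k}\cdots S_{d_1}\quad\text{in (H)}. \tag{3}
$$
Set aside odd $k$ in (H) until Step 4. In the remaining cases there is no factor $P$, since $P^2=I$.

The product $S_{d_k}\cdots S_{d_1}$ sends $e_i$ to $e_{i+s_k}$ if the walk $i+s_0,\dots,i+s_k$ stays in $\{1,\dots,N\}$, and to $0$ otherwise. The walk stays there for exactly $(N-\rho(d))_+$ values of $i$. Therefore
$$
\frac1N\operatorname{tr}\Bigl(\frac A{\sqrt n}\Bigr)^k
=n^{-k/2}\sum_{\mathbf j\text{ closed}}\Bigl(1-\frac{\rho(d)}N\Bigr)_+a_{\mathbf j}
=B_{n,N}+U_{n,N}, \tag{4}
$$
where $B_{n,N}$ collects the balanced words and $U_{n,N}$ the unbalanced closed words. We use these sums to define $U_{n,N}$ for every $N\in\{1,2,\dots,\infty\}$.

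### Step 2. Balanced words

For odd $k$ we have $B_{n,N}=0$, so let $k=2m$. Put
$$
\nu_n=\frac1n\sum_{|j|\le n}|a_j|^2\,\delta_{j/n}.
$$
By the strong law, almost surely $r^{-1}\sum_{j=1}^r|a_{\pm j}|^2\to1$ for both choices of sign. On this event, $\nu_n(I)$ tends to the length of $I$ for every interval $I\subset[-1,1]$. So $\nu_n^{\otimes m}$ converges weakly to Lebesgue measure on $[-1,1]^m$.

For $\pi\in\Pi_m$ and $u\in\{-n,\dots,n\}^m$, consider the word with steps $\epsilon_\pi(q)u_{\pi(q)}$. Its summand in (4) is the nonnegative number
$$
\bigl(1-\rho_\pi(u)/N\bigr)_+\,|a_{u_1}|^2\cdots|a_{u_m}|^2 .
$$
Every balanced word arises in this way: pair off positions with the same letter and opposite signs.

Let $Z$ be the set of $x\in[-1,1]^m$ for which $0,|x_1|,\dots,|x_m|$ are not all distinct. If $u/n\notin Z$, the word is balanced. It then arises from no other $(\pi,u)$, because each value of $|d_q|$ occurs exactly twice. Thus
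$$
0\le\sum_{\pi\in\Pi_m}\int\Bigl(1-\frac nN\rho_\pi\Bigr)_+d\nu_n^{\otimes m}-B_{n,N}\le|\Pi_m|\,\nu_n^{\otimes m}(Z).
$$
The right side tends to $0$, since $Z$ is closed and Lebesgue null. As $n/N\to b$, the integrands converge uniformly to the continuous functions $(1-b\rho_\pi)_+$. So, on the event above,
$$
B_{n,N}\to(2-b)^mM_{2m}\qquad\text{whenever } n\to\infty\text{ and } n/N\to b. \tag{5}
$$

### Step 3. Reading forwards or backwards

Fix an even number $L$. A *text* is a concatenation of $L$ words in which no letter occurs exactly once. Each position keeps the sign it has in its own word.

**Lemma.**

(a) *There are $O(n^{Lk/2})$ texts.*

(b) *There are $O(n^{L(k-1)/2})$ texts all of whose words are closed and unbalanced.*

*Proof.* Fix the *pattern* of the text: all the signs, and the partition of the $Lk$ positions according to equality of letters. There are $O(1)$ patterns, and each letter has at most $2n+1$ possible values. A text has at most $Lk/2$ distinct letters, which proves (a).

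For (b), mark in each word the leftmost position whose letter has nonzero charge in that word. By (2), this marked letter is determined by the other distinct letters of the word. Call an unmarked position *first* if its letter occurs nowhere to its left in the text, and *last* if its letter occurs nowhere to its right. These notions depend only on the pattern. There are $L(k-1)$ unmarked positions, and none is both first and last. So one of the two kinds has at most $L(k-1)/2$ members.

It remains to see that the letters at either kind of position determine the text. Read the words from left to right. Each letter of the current word, other than its marked letter, has either occurred in an earlier word or occupies a first position in this one. Once these letters are known, (2) gives the marked letter. So the letters at first positions determine the text. Reading from right to left, so do the letters at last positions. ∎

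### Step 4. Conclusion

Expand $\mathbb E|U_{n,N}|^L$ as a sum over $L$-tuples of words. A tuple in which some letter occurs exactly once contributes $0$, by independence. Every other tuple contributes $O(n^{-Lk/2})$, by Hölder's inequality and because the weights in (4) lie in $[0,1]$. Part (b) of the Lemma gives
$$
\mathbb E|U_{n,N}|^L=O(n^{-L/2}),\qquad\text{uniformly in }1\le N\le\infty. \tag{6}
$$

Under the growth conditions of [LW], the case $L=4$ of (6) is already summable in $N$. To handle all bandwidths at once, note that $\rho(d)\le kn$. So for $N\ge kn$ the weights in (4) are affine in $1/N$, and $U_{n,N}$ is a convex combination of $U_{n,kn}$ and $U_{n,\infty}$. Taking $L=6$,
$$
\mathbb E\sup_N|U_{n,N}|^6\le\sum_{N\in\{1,\dots,kn,\infty\}}\mathbb E|U_{n,N}|^6=O(n^{-2}).
$$
This is summable in $n$. Hence, almost surely,
$$
\sup_N|U_{n,N}|\to0\qquad(n\to\infty). \tag{7}
$$

Now take odd $k$ in (H). The matrix $PS_{d_k}\cdots S_{d_1}$ in (3) sends $e_i$ to $0$ or to $e_{N+1-i-s_k}$, so its trace is $0$ or $1$. The same expansion, with part (a) of the Lemma and $L=4$, gives
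$$
\mathbb E\Bigl|\frac1N\operatorname{tr}\Bigl(\frac A{\sqrt n}\Bigr)^k\Bigr|^4=O(N^{-4}).
$$
This is summable over all pairs $n<N$. So almost surely these odd moments tend to $0$ as $N\to\infty$, uniformly in $n<N$.

Combine this with (4), (5) and (7), and intersect over $k$. We obtain an event of probability one that does not depend on $(b_N)$. On it, the odd moments of $\mu_{X_N}$ tend to $0$ and the even moments tend to (1). Since
$$
M_{2m}\le2^m(2m-1)!!\le(4m)^m,
$$
the method of moments applies at each point of this event. The limit $\gamma(b)$ is symmetric, because its reflection has the same moments.

Finally, for $b=0$ formula (1) reads $M_{2m}=|\Pi_m|$. In (T) this is $(2m-1)!!$, the standard Gaussian moment. In (H) it is $m!=\int_{\mathbb R}x^{2m}|x|e^{-x^2}\,dx$. The theorem is proved. ∎

## 4. Weaker moment assumptions

This section is not needed for the theorems of [LW]. It shows that the usual truncation, as in [BDJ], extends the result to moment assumptions of the kind made in [BB, K], still with no growth condition.

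**Corollary.** *Keep mean zero and variance one. In place of bounded moments of all orders, assume either that $\sup_j\mathbb E|a_j|^4<\infty$, or that the independent entries other than $a_0$ are identically distributed. Then $\mu_{X_N}\to\gamma(b)$ weakly, almost surely.*

*Proof.* Under either assumption, $\delta_R=\sup_j\|a_j\mathbf 1_{|a_j|>R}\|_2\to0$ as $R\to\infty$. For large $R$, let $\tilde a_j$ be $a_j\mathbf 1_{|a_j|\le R}$, centred and rescaled to variance one. These variables are uniformly bounded, and $\|a_j-\tilde a_j\|_2\le2\delta_R$. The theorem applies to the matrices $\tilde X_N$ built from them.

The Hoffman–Wielandt inequality states that $\sum_i(\lambda_i(X)-\lambda_i(Y))^2\le\operatorname{tr}(X-Y)^2$ for Hermitian matrices with ordered eigenvalues. So for every $1$-Lipschitz $f$,
$$
\Bigl|\int f\,d\mu_{X_N}-\int f\,d\mu_{\tilde X_N}\Bigr|^2\le\frac1N\operatorname{tr}(X_N-\tilde X_N)^2\le\frac1n\sum_{|j|\le n}|a_j-\tilde a_j|^2 .
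$$
By the strong law, the upper limit of the right side is almost surely at most $8\delta_R^2$. Let $R\to\infty$ through the integers. ∎
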